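\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{url}

\newcommand{\Cr}{\operatorname{cr}}
\newcommand{\Bigfloor}[1]{\Bigl\lfloor #1\Bigr\rfloor}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short route to Hill's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Balogh, Lidick\'y, and Salazar proved, by a large flag algebra computation, that the crossing number of $K_n$ is asymptotically more than $98.5\%$ of Hill's number $H(n)$. OpenAI has since obtained the full bound $\Cr(K_n)\ge H(n)$ by the polynomial method. We give a simpler proof of this bound, and hence of the asymptotic theorem. We keep OpenAI's dimension count, but we do without its local step, in which a bilinear form attached to each vertex is shown to be nondegenerate. Instead, we use the rotation at one vertex to choose a box on which a sum that must vanish has exactly one nonzero term. The tools are Lagrange interpolation and the fact that a triangle has two sides.
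\end{abstract}

\section{Introduction}

How many crossings are unavoidable when the complete graph $K_n$ is drawn in the plane? We write $\Cr(D)$ for the number of pairwise edge crossings in a drawing $D$. The least value of $\Cr(D)$ over the drawings of a graph $G$ is its \emph{crossing number} $\Cr(G)$.

\subsection{The main results}

Hill drew $K_n$ with
\[
H(n):=\frac14\Bigfloor{\frac n2}\Bigfloor{\frac{n-1}2}\Bigfloor{\frac{n-2}2}\Bigfloor{\frac{n-3}2}
\]
crossings, and conjectured that no drawing does better~\cite{HH}. Our goal is a simple proof of the following theorem.

\begin{theorem}[Balogh, Lidick\'y, and Salazar~\cite{BLS}]\label{thm:main}
\[
\lim_{n\to\infty}\frac{\Cr(K_n)}{H(n)}>0.98559895.
\]
\end{theorem}

The argument loses nothing in the constant, and so what we prove is the lower bound in Hill's conjecture.

\begin{theorem}[OpenAI~\cite{OpenAI}]\label{thm:hill}
For every $n\ge5$ we have $\Cr(K_n)\ge H(n)$.
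\end{theorem}

Since this covers all drawings, it also implies the sharper estimates given in~\cite{BLS} for spherical geodesic drawings and for convex drawings.

\subsection{Previous work on Hill's conjecture}\label{sub:previous}

The proof of Theorem~\ref{thm:main} in~\cite{BLS} starts from the $22{,}730$ realizable rotation systems on seven elements, and solves a semidefinite program with over $240{,}000$ variables. Balogh, Layman, Lidick\'y, Pfender, Salazar, Spiro, and Volec~\cite{Seven} later raised the constant to $0.9899$, again by computer. Accounts of the earlier history can be found in~\cite{BLS,Salazar}.

In 2026 OpenAI~\cite{OpenAI} settled the conjecture. Three expositions followed, and our description of the proof is based on them. Balko~\cite{Balko} streamlined the argument, Salazar~\cite{Salazar} extended it to abstract rotation systems, and Schaefer and \v Stefankovi\v c~\cite{SS} extended it to the independent odd crossing number.

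The proof works with a space of dimension $H(n)$ of polynomials in four variables. Signed crossings of cycles, in the spirit of Tutte~\cite{Tutte}, are combined with Lagrange weights to give a sum that vanishes for every polynomial of low degree. One application of this identity shows that if there are fewer than $H(n)$ crossings, then some nonzero polynomial vanishes at all of them. The harder part is to rule out such a polynomial. For this the identity is applied to a whole family of test polynomials, which reduces the problem to the nondegeneracy of a bilinear form at each vertex. In~\cite{Balko} the nondegeneracy is deduced from an interpolation theorem in two variables on a union of two triangular arrays, which is in turn proved by induction.

We take a good deal from these papers. The space of polynomials, the Lagrange weights, the two-part plan, and the devices of dividing by a difference of variables and of isolating a vertex by halving the others all belong to OpenAI's proof. The sum of squares in the proof of Theorem~\ref{thm:exists} is the argument given by Balko. Salazar showed that the vanishing sum can be obtained from the rotation system alone, and we follow that point of view. Our contribution is the proof of the harder part, Theorem~\ref{thm:none}, which needs no test polynomials, no bilinear form, and no interpolation in two variables. We also connect the algebra to the drawing by a short parity argument (Lemma~\ref{lem:marked}). No result of the papers above is used without proof.

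\subsection{An overview of our strategy}

Our model is a familiar reason why $K_5$ is not planar. Take a vertex $v$, and split the other four vertices into two pairs $A$ and $B$ that alternate around $v$. The triangles on $A\cup\{v\}$ and $B\cup\{v\}$ pass through each other at $v$. Two closed curves cannot do this exactly once, so there is a crossing somewhere else.

For $n=2m+1$, suppose that a nonzero polynomial $P$ of low degree vanishes at all the crossings. We choose a vertex $v$ and split the other vertices into two sets $A$ and $B$ of size $m$. These are almost intervals of the rotation at $v$: a single vertex $i$ of $A$ has been moved into $B$. We move it just far enough to pass one vertex $j$ with $P(v,i,v,j)\ne0$. As far as $P$ can detect, the cliques on $A\cup\{v\}$ and $B\cup\{v\}$ then pass through each other exactly once, and Lagrange interpolation shows that this is impossible.

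In Section~\ref{sec:rot} we pass from crossings to rotations. In Section~\ref{sec:reduction} we state two results on polynomials and derive Theorems~\ref{thm:main} and~\ref{thm:hill} from them. Section~\ref{sec:boxes} contains our only algebraic tool, and the two results are proved in Section~\ref{sec:proofs}.

\section{Crossings and rotation systems}\label{sec:rot}

As usual, edges are drawn as simple polygonal arcs. In a \emph{good} drawing, adjacent edges meet only at their common end, and two nonadjacent edges $e,f$ either are disjoint or have one common point, at which they cross. We write $\Cr(e,f)=0$ or $\Cr(e,f)=1$ accordingly. It is standard that the crossing number is attained by a good drawing. Fix a good drawing $D$ of $K_n$, with vertex set $V=\{1,\dots,n\}\subset\mathbb R$.

\subsection{A function of four vertices}

The \emph{rotation} at a vertex $a$ is the counterclockwise cyclic order in which the edges leave $a$, each edge being named by its other end. Cut the rotation anywhere to obtain a linear order of $V\setminus\{a\}$, the \emph{list} of $a$. For $a,b,c,d\in V$, not necessarily distinct, put
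\[
\sigma_a(b,c):=\begin{cases}
\phantom{-}1&\text{if $b$ comes before $c$ in the list of $a$,}\\
-1&\text{if $c$ comes before $b$ in the list of $a$,}\\
\phantom{-}0&\text{if two of $a,b,c$ are equal,}
\end{cases}
\]
and $r_a(b,c,d):=\sigma_a(b,c)+\sigma_a(c,d)+\sigma_a(d,b)$. Exchanging two of $b,c,d$ changes the sign of $r_a(b,c,d)$. If $a,b,c,d$ are distinct, then $r_a(b,c,d)$ is $1$ when $b,c,d$ occur in this cyclic order around $a$, and $-1$ otherwise, wherever the rotation was cut. Now define
\[
J(a,b,c,d):=r_a(b,c,d)-r_b(a,c,d)-r_c(d,a,b)+r_d(c,a,b).
\]
Three properties can be read off from the definition.
\begin{itemize}
\item[(J1)] $J$ is a sum of twelve terms $\pm\sigma$, each of which depends on only three of $a,b,c,d$.
\item[(J2)] $J$ changes sign if we exchange $a$ with $b$, or $c$ with $d$, or $(a,b)$ with $(c,d)$. In particular, $J=0$ if $a=b$ or $c=d$.
\item[(J3)] $J(v,b,v,d)=r_v(b,v,d)-r_v(d,v,b)=2\sigma_v(d,b)$.
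\end{itemize}

\subsection{Marked pairs of edges}

An unordered pair $\{ab,cd\}$ of nonadjacent edges is \emph{marked} if $J(a,b,c,d)\neq0$. This is well defined by (J2), and it does not depend on where the rotations were cut.

\begin{lemma}\label{lem:marked}
There are at most $\Cr(D)$ marked pairs.
\end{lemma}

\begin{proof}
Let $a,b,c,d$ be distinct, and suppose that $\Cr(ab,cd)=\Cr(ad,bc)$. The triangle $acd$ is a simple closed curve, which we orient as $a\to c\to d\to a$. The path $abc$ crosses it $\Cr(ab,cd)+\Cr(ad,bc)$ times. This number is even, so the path starts and ends on the same side of the triangle. It starts on the left if and only if $r_a(c,b,d)=1$, and it ends on the left if and only if $r_c(d,b,a)=1$. Hence $r_a(b,c,d)=r_c(d,a,b)$. Our supposition is unchanged if we exchange both $a$ with $b$ and $c$ with $d$, so also $r_b(a,c,d)=r_d(c,a,b)$. Thus $J(a,b,c,d)=0$. Exchanging only $c$ with $d$, we get the same conclusion if $\Cr(ab,cd)=\Cr(ac,bd)$.

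So if $\{ab,cd\}$ is marked, then $\Cr(ab,cd)$ differs from both $\Cr(ad,bc)$ and $\Cr(ac,bd)$. In that case at least one of these three numbers is $1$. Moreover the last two are equal, so that neither $\{ad,bc\}$ nor $\{ac,bd\}$ is marked. Therefore every set of four vertices spans at least as many crossings as marked pairs.
\end{proof}

\section{Polynomials that vanish on the marked pairs:\\ proof of Theorems~\ref{thm:main} and~\ref{thm:hill}}\label{sec:reduction}

Let $n=2m+1$ with $m\ge2$, so that $H(n)=\binom m2^2$. An \emph{annihilator} of $D$ is a nonzero real polynomial $P(x,y,z,u)$, of degree at most $m-2$ in each variable, such that $P(a,b,c,d)=0$ for every quadruple $(a,b,c,d)$ for which $\{ab,cd\}$ is marked.

\begin{theorem}\label{thm:exists}
A good drawing of $K_{2m+1}$ with fewer than $\binom m2^2$ marked pairs has an annihilator.
\end{theorem}

\begin{theorem}\label{thm:none}
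No good drawing of $K_{2m+1}$ has an annihilator.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:hill}, assuming Theorems~\ref{thm:exists} and~\ref{thm:none}]
Together with Lemma~\ref{lem:marked}, the two statements give $\Cr(K_{2m+1})\ge\binom m2^2$, which is Theorem~\ref{thm:hill} for odd $n$. For any $n\ge5$, each crossing of a good drawing of $K_n$ survives in $n-4$ of the $n$ drawings obtained by deleting a vertex. Hence
\begin{equation}\label{eq:count}
(n-4)\Cr(K_n)\ge n\Cr(K_{n-1}).
\end{equation}
In particular $\Cr(K_{2m+2})\ge\frac{m+1}{m-1}\binom m2^2=H(2m+2)$, and Theorem~\ref{thm:hill} follows.

By~\eqref{eq:count} the sequence $\Cr(K_n)/\binom n4$ is nondecreasing. It is at most $1$, as points in convex position show, and so it converges. Since $H(n)/\binom n4\to3/8$, the limit in Theorem~\ref{thm:main} exists. By Theorem~\ref{thm:hill} it is at least $1$.
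\end{proof}

\section{Sums over boxes}\label{sec:boxes}

For a finite set $S\subset\mathbb R$ and $s\in S$, let $w_S(s):=\prod_{t\in S\setminus\{s\}}(s-t)^{-1}$. These weights are nonzero. The following computation is the one behind the coefficient formula for the Combinatorial Nullstellensatz~\cite{KP,Lason}. Choosing a box on which only one term survives is also a known way to use that formula~\cite{KP}.

\begin{lemma}\label{lem:box}
Let $S_1,\dots,S_4\subset\mathbb R$ be finite sets, and let $F$ be a polynomial in four variables, of degree at most $|S_k|-2$ in the $k$th variable for each $k$. Let $G$ be a sum of functions on the box $S_1\times S_2\times S_3\times S_4$, each of which depends on at most three coordinates. Then
\[
\sum_{(a,b,c,d)\in S_1\times S_2\times S_3\times S_4}
w_{S_1}(a)\,w_{S_2}(b)\,w_{S_3}(c)\,w_{S_4}(d)\,F(a,b,c,d)\,G(a,b,c,d)=0.
\]
In particular, $FG$ cannot be nonzero at exactly one point of the box.
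\end{lemma}

\begin{proof}
A polynomial $f$ of degree at most $|S|-2$ equals its Lagrange interpolant $\sum_{s\in S}w_S(s)f(s)\prod_{t\in S\setminus\{s\}}(x-t)$. Comparing coefficients of $x^{|S|-1}$ gives $\sum_{s\in S}w_S(s)f(s)=0$. By linearity we may assume that $G$ does not depend on the $k$th coordinate, for some $k$. Summing over that coordinate first gives $0$.
\end{proof}

\section{Proof of Theorems~\ref{thm:exists} and~\ref{thm:none}}\label{sec:proofs}

Each proof applies Lemma~\ref{lem:box} once.

\begin{proof}[Proof of Theorem~\ref{thm:exists}]
Let $\Delta:=(x-y)(x-z)(x-u)(y-z)(y-u)(z-u)$, and put
\[
\gamma(a,b,c,d):=w_V(a)\,w_V(b)\,w_V(c)\,w_V(d)\,\Delta(a,b,c,d)\,J(a,b,c,d).
\]
This is nonzero exactly when $a,b,c,d$ are distinct and $\{ab,cd\}$ is marked. Every transposition of the variables changes the sign of $\Delta$. So by (J2), $\gamma$ depends only on the edges $e=ab$ and $f=cd$, and $\gamma(f,e)=-\gamma(e,f)$. Let $M$ be the set of marked pairs, each ordered as $(e,f)$ so that $\gamma(e,f)>0$.

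The $\binom m2^2$ polynomials
\[
(x^ky^l+x^ly^k)(z^su^t+z^tu^s),\qquad 0\le k\le l\le m-2,\quad 0\le s\le t\le m-2,
\]
are linearly independent. For $P$ in their span, $P(a,b,c,d)$ also depends only on $e$ and $f$, and we write it as $P(e,f)$. Since $|M|<\binom m2^2$, the span contains a nonzero $P$ with $P(e,f)=0$ for all $(e,f)\in M$.

The polynomial $F=\Delta P^2$ has degree at most $3+2(m-2)=n-2$ in each variable. By (J1), Lemma~\ref{lem:box} applies to $F$ and $G=J$ on the box $V^4$, and gives
\[
0=4\sum_{(e,f)\in M}\gamma(e,f)\bigl(P(e,f)^2-P(f,e)^2\bigr)=-4\sum_{(e,f)\in M}\gamma(e,f)\,P(f,e)^2.
\]
Hence $P(f,e)=0$ for all $(e,f)\in M$ as well, and $P$ is an annihilator.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:none}]
Suppose that there is an annihilator, and take one, $P$, of least total degree. Then $x-z$ does not divide $P$, since the quotient would also be an annihilator. So $P(x,y,x,u)$ is not the zero polynomial. Its degree is at most $2m-4<n$ in $x$ and at most $m-2<n-1$ in $y$. We can therefore choose a vertex $v$, and then a vertex $i\ne v$, such that
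\[
p(u):=P(v,i,v,u)
\]
is not the zero polynomial.

Let $j$ be the first vertex after $i$ in the rotation at $v$ with $p(j)\neq0$. Since $p$ has at most $m-2$ roots, $j$ comes at most $m-1$ steps after $i$. The marked pairs do not depend on the cuts, so we may cut the rotation at $v$ so that $j$ is in position $m+1$ of the list. Then $i$ comes before $j$. Let $A$ consist of $i$ and the $m-1$ vertices after $j$, and let $B$ consist of the other $m$ vertices of the list:
\[
\underbrace{\ \cdots\cdots\ }_{\text{in }B}\quad
\underbrace{\ i\ }_{\text{in }A}\quad
\underbrace{\ \overbrace{\cdots\cdots}^{\text{roots of }p}\quad j\ }_{\text{in }B}\quad
\underbrace{\ \cdots\cdots\cdots\ }_{\text{in }A}.
\]
Let $G(a,b,c,d):=J(a,b,c,d)-2\cdot\mathbf 1_{a=c}$, and consider the box
\[
(A\cup\{v\})\times A\times(B\cup\{v\})\times B.
\]
Each side has at least $m$ elements, and $\mathbf 1_{a=c}$ depends on only two coordinates. So by (J1), Lemma~\ref{lem:box} applies to $F=P$ and $G$. We now find the points $(a,b,c,d)$ of the box at which $PG\neq0$.

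If $a\ne c$, then $G=J$, and the sets $\{a,b\}$ and $\{c,d\}$ are disjoint. If $J\neq0$ at such a point, then $a\neq b$ and $c\ne d$ by (J2), so $\{ab,cd\}$ is marked and $P=0$ there. Thus $PG=0$ whenever $a\neq c$.

If $a=c$, then both are $v$, and $G=2\sigma_v(d,b)-2$ by (J3). This is nonzero exactly when $b$ comes before $d$ in the list of $v$. As $b\in A$ and $d\in B$, this means that $b=i$, and that $d$ either is $j$ or lies between $i$ and $j$. At these points $P=p(d)$, which is nonzero exactly when $d=j$.

So $PG$ is nonzero at exactly one point of the box, namely $(v,i,v,j)$. This contradicts Lemma~\ref{lem:box}.
\end{proof}

\section{Concluding remarks}

Deleting an element $t$ from a side of a box multiplies the remaining weights $w_S(s)$ by $s-t$. In the language of~\cite{Balko,SS}, our box therefore amounts to a single test polynomial, a product of linear factors. In those papers the vertices other than $v$ are halved arbitrarily, the halves are used in two of the four variables, and the other two variables are left to the nondegeneracy theorem. Choosing the halves according to $P$ and the rotation at $v$, and using them in all four variables, is what makes that theorem unnecessary.

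For odd $n$, the drawing matters only through its rotations and Lemma~\ref{lem:marked}. In particular we need neither the intersection pairing on cycles used in~\cite{Balko,SS} nor the classification of the rotation systems on four vertices used in~\cite{Salazar}. We do use that adjacent edges do not cross, and so the argument does not recover the result of~\cite{SS} on the independent odd crossing number.

\end{document}
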